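# On the Parameterized Intractability of Low-Rank Permanents

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Permanent problem, the input is a matrix $\mathbf A\in\mathbb Q^{n\times n}$ and the task is to compute $\operatorname{per}(\mathbf A)$. The problem is #P-hard, but Barvinok (Math. Oper. Res., 1996) solved it in $n^{O(r)}$ time for matrices of rank $r$. We settle whether the rank can be removed from the exponent: it cannot, unless FPT = W[1]. We first prove that Permanent is #W[1]-hard with respect to the rank, and even with respect to the number of distinct columns. By contrast, it is fixed-parameter tractable in the rank on 0/1 matrices. We then prove that, for every $\varepsilon>0$, it is W[1]-hard with respect to the rank to approximate the permanent of a *positive semi-definite* matrix within a factor of $2^{n^{1-\varepsilon}}$. Finally, we give a fixed-parameter algorithm for such matrices with factor $2^{n^{1-c/r}}$ for any constant $c$. If $k$-Clique has no $f(k)m^{o(k)}$-time algorithm on $m$-vertex graphs, then $c$ cannot be made to grow with $r$, and Barvinok's exponent is optimal up to a constant factor. Our inapproximability reduction builds on the low-rank encoding that Ohsaka introduced for Determinant Maximization.

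## 1 Introduction

### 1.1 Background

The *permanent* of an $n\times n$ matrix $\mathbf A$ is
$$\operatorname{per}(\mathbf A)\triangleq\sum_{\sigma\in\mathfrak S_n}\prod_{i\in[n]}A_{i,\sigma(i)}.$$
Computing it is #P-hard by Valiant's theorem [Val79]. One of the few tractable cases is due to Barvinok [Bar96]: if $\mathbf A$ has rank $r$, then $n^{O(r)}$ arithmetic operations suffice. This case arises naturally in two settings:

- The amplitudes of $n$ photons that enter a linear optical network through $r$ modes are, up to normalization, permanents of matrices with at most $r$ distinct columns [AA13].
- The probability of $n$ given measurement outcomes on copies of a uniformly random pure state in $\mathbb C^r$ is proportional to the permanent of a positive semi-definite matrix of rank at most $r$ [Mei23].

Barvinok's algorithm places Permanent in the class XP with respect to the rank. The natural next question is whether it is *fixed-parameter tractable* (FPT), that is, solvable in time $f(r)$ times a polynomial of fixed degree. To our knowledge, neither such an algorithm nor a hardness result was known.

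Two relaxations of the question are also of interest. The first restricts the *entries*, for instance to small nonnegative integers. The second accepts an *approximation*. Nonnegative matrices have a randomized approximation scheme at any rank [JSV04]. For positive semi-definite matrices, approximation is NP-hard in general [Mei23, ENO25], but the permanent is an integral of a nonnegative function over $\mathbb C^r$. One might hope to estimate this integral in FPT time. We answer the main question and both relaxations.

### 1.2 Our Results

We first reduce counting $k$-cliques to a single permanent with at most $2k+2$ distinct columns (Theorem 3.1). Hence Permanent is #W[1]-hard with respect to the rank, and deciding whether the permanent is nonzero is W[1]-hard. Exact computation remains hard on positive semi-definite matrices whose entries are polynomially bounded nonnegative integers (Corollary 3.2). The entries cannot be bounded by a constant, because the problem is FPT in the number of distinct rows *and* columns, and thus in the rank of a 0/1 matrix (Observation 3.4).

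Our main result concerns approximation. With respect to the rank, it is W[1]-hard to approximate the permanent of a real positive semi-definite matrix within a factor of $2^{n^{1-\varepsilon}}$ (Theorem 4.1). The proof uses no PCP theorem or gap hypothesis. We complement it with a $2^{\varepsilon n}$-factor approximation whose running time is $(2r/\varepsilon)^{O(r)}$ times a polynomial (Theorem 4.7). If $k$-Clique requires an exponent linear in $k$ (Hypothesis 2.3), the two results locate the threshold of FPT-approximability at $2^{n^{1-\Theta(1/r)}}$.

The starting point for Theorem 4.1 is Ohsaka's proof [Ohs22] that Determinant Maximization is W[1]-hard with respect to the rank. Its key idea is to represent the labels of a constraint problem by points on a circle. An arbitrarily large alphabet then fits in a plane, and $f(k)$ planes give a Gram matrix whose rank depends only on $k$.

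In that proof, labels are chosen by selecting input vectors. A permanent involves all of its vectors, so we instead place the labels on the *variable of integration*, with one plane for each vertex of the clique. The input vectors become linear factors of polynomials that test the constraints. The main difficulty is that the factors must be real, whereas the variable ranges over a whole complex sphere. We handle this with a stability estimate for products of linear forms (Lemma 4.5), which also yields the approximation algorithm. The exact reduction uses Lagrange interpolation, in a form that resembles the expansion of an arrowhead determinant in [Ohs22].

### 1.3 More Related Work

Arvind, Chatterjee, Datta, and Mukhopadhyay [ACDM22] extend the $n^{O(r)}$ bound to arbitrary fields, and Anwar [Anw26] treats matrices of bounded rank-width. Lower bounds are known for graph parameters such as the apex number, genus, and clique-width [CX15, CM16]. None of these parameters bounds the rank.

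For positive semi-definite matrices of unrestricted rank, Grier and Schaeffer [GS18] prove #P-hardness, and Anari, Gurvits, Oveis Gharan, and Saberi [AGOS17] give a $2^{O(n)}$-factor approximation. The closest work to Theorem 4.1 is that of Meiburg [Mei23], who proves NP-hardness of approximation. Ebrahimnejad, Nagda, and Oveis Gharan [ENO25] strengthen this to an exponential factor. In both reductions the rank grows with the size of the source instance, so neither excludes an FPT algorithm.

We borrow from this line of work the connection to maximizing a product of linear forms [YP22, Mei23]. We also borrow Meiburg's use of repeated vectors to confine the maximizer and to amplify a gap.

## 2 Preliminaries

### 2.1 Notations and Definitions

Let $[n]\triangleq\{1,\dots,n\}$ and $\mathbb N\triangleq\{0,1,\dots\}$. We write $\mathrm i$ for the imaginary unit, $\mathbb T$ for the complex unit circle, and $|\mathbf A|$ for the encoding length of $\mathbf A$. For $\alpha\in\mathbb N^r$, let $|\alpha|\triangleq\sum_l\alpha_l$ and $\alpha!\triangleq\prod_l\alpha_l!$, and let $[\mathbf z^\alpha]f$ be the coefficient of $\mathbf z^\alpha$ in $f$. For a linear form $\ell$, the largest modulus of a coefficient is denoted $\|\ell\|_\infty$. A number $Z$ approximates $P\ge0$ *within a factor of $R$* if $P/R\le Z\le P$.

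For a homogeneous polynomial $f$ in $r$ variables, define
$$\mu(f)\triangleq\max_{\mathbf z\in\mathbb C^r,\ \|\mathbf z\|_2=1}|f(\mathbf z)|,\qquad \nu(f)\triangleq\max_{\mathbf z\in\mathbb T^r}|f(\mathbf z)|.$$
With an $n\times r$ matrix $\mathbf U$ we associate the product of linear forms
$$f_{\mathbf U}(\mathbf z)\triangleq\prod_{j\in[n]}\sum_{l\in[r]}U_{j,l}z_l .$$

The next two lemmas are known, and we include their short proofs. The first is the basis of Barvinok's algorithm.

**Lemma 2.1** (cf. [Bar96]). *For $\mathbf U,\mathbf V\in\mathbb R^{n\times r}$,*
$$\operatorname{per}(\mathbf U\mathbf V^\top)=\sum_{|\alpha|=n}\alpha!\cdot[\mathbf z^\alpha]f_{\mathbf U}\cdot[\mathbf z^\alpha]f_{\mathbf V}.$$

*Proof.* The left side is the sum of $\prod_jU_{j,\varphi(j)}\prod_jV_{j,\psi(j)}$ over all $\sigma\in\mathfrak S_n$ and $\varphi\colon[n]\to[r]$, where $\psi=\varphi\circ\sigma^{-1}$. A pair $(\varphi,\psi)$ occurs only if both maps have the same vector $\alpha$ of fiber sizes, and it then occurs $\alpha!$ times. ∎

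**Lemma 2.2** (cf. [YP22, Mei23]). *For $\mathbf V\in\mathbb R^{n\times r}$,*
$$n!\,\mu(f_{\mathbf V})^2\le\operatorname{per}(\mathbf V\mathbf V^\top)\le(n+1)^r\,n!\,\mu(f_{\mathbf V})^2 .$$

*Proof.* By Lemma 2.1 and the Cauchy–Schwarz inequality,
$$|f_{\mathbf V}(\mathbf z)|^2\le\operatorname{per}(\mathbf V\mathbf V^\top)\sum_{|\alpha|=n}\frac{|\mathbf z^\alpha|^2}{\alpha!}=\operatorname{per}(\mathbf V\mathbf V^\top)\frac{\|\mathbf z\|_2^{2n}}{n!}.$$
For the upper bound, let $\mathbf g$ be a standard complex Gaussian vector. The monomials $\mathbf g^\alpha$ are orthogonal and $\mathbb E|\mathbf g^\alpha|^2=\alpha!$. Thus
$$\operatorname{per}(\mathbf V\mathbf V^\top)=\mathbb E|f_{\mathbf V}(\mathbf g)|^2\le\mu(f_{\mathbf V})^2\,\mathbb E\|\mathbf g\|_2^{2n}.$$
The last expectation equals $\sum_{|\alpha|=n}n!$, which is at most $(n+1)^rn!$. ∎

### 2.2 Parameterized Complexity

A problem with parameter $k$ is FPT if an instance $\mathcal I$ can be solved in $f(k)|\mathcal I|^{O(1)}$ time for a computable $f$. In $k$-Clique, we are given a simple graph $G=([m],E)$ and an integer $2\le k\le m$, and we ask for $k$ pairwise adjacent vertices. With parameter $k$, this problem is W[1]-complete [DF95], and its counting version is #W[1]-complete [FG04]. An FPT algorithm for a problem that is hard for either class implies FPT = W[1].

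Only our claims about the exact order of an exponent need the following stronger assumption.

**Hypothesis 2.3.** *$k$-Clique cannot be solved in $f(k)m^{o(k)}$ time for any computable $f$.*

This statement was traditionally derived from the Exponential Time Hypothesis, which we avoid in view of its recently reported refutations. It also follows from Szeider's $k\times k$ Clique Hypothesis. See Molter [Mol26] for an account of both.

## 3 #W[1]-hardness With Respect to Rank

We begin with exact computation.

**Theorem 3.1.** *Given $(G,k)$, one can compute in polynomial time a positive integer $C$ and a square integer matrix $\mathbf A$ with at most $2k+2$ distinct columns such that $\operatorname{per}(\mathbf A)$ is $C$ times the number of $k$-cliques of $G$.*

*Hence, with respect to the rank $r$, Permanent is #W[1]-hard and deciding $\operatorname{per}(\mathbf A)\ne0$ is W[1]-hard. Under Hypothesis 2.3, neither can be solved in $f(r)|\mathbf A|^{o(r)}$ time.*

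**Corollary 3.2.** *Under Turing reductions, Permanent is #W[1]-hard with respect to the rank even on $n\times n$ positive semi-definite matrices whose entries are nonnegative integers bounded by $n^{O(1)}$.*

### 3.1 Reduction from $k$-Clique and Proof of Theorem 3.1

By Lemma 2.1, a permanent can extract any one coefficient of a product of linear forms. The polynomials we need do not split over $\mathbb Q$, but one additional variable overcomes this.

**Lemma 3.3.** *For a finite nonempty set $S\subset\mathbb Z$ and a function $w\colon S\to\mathbb Q$, define*
$$P_w(x,y)\triangleq\prod_{t\in S}(x-t+c_ty),\qquad c_t\triangleq\frac{w(t)}{\prod_{s\in S\setminus\{t\}}(t-s)}.$$
*Then $[y]P_w$ is the unique polynomial in $x$ of degree less than $|S|$ that agrees with $w$ on $S$. Moreover, $P_w(t,y)\equiv w(t)\,y\pmod{y^2}$ for every $t\in S$.*

*Proof.* We have $[y]P_w=\sum_tc_t\prod_{s\ne t}(x-s)$, which is Lagrange's interpolation formula. The second claim follows because $P_w(t,0)=0$ for $t\in S$. ∎

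Up to sign, $[y]P_w$ is the determinant of the arrowhead matrix with corner $0$, remaining diagonal $(x-t)_{t\in S}$, and arms $(c_t)_{t\in S}$ and $(1,\dots,1)$; compare [Ohs22, Section 3].

*Proof of Theorem 3.1.* Let $K\triangleq\binom k2$ and $D\triangleq Km^2$. We use the variables $x_1,\dots,x_k$ and $y_0,\dots,y_k$.

*Testing edges.* The $m^2$ integers $ma+b$ with $a,b\in[m]$ are distinct. Set $w(ma+b)\triangleq1$ if $\{a,b\}\in E$, and $w(ma+b)\triangleq0$ otherwise. Define
$$R(\mathbf x,y_0)\triangleq\prod_{1\le i<j\le k}P_w(mx_i+x_j,\,y_0),\qquad F(\mathbf x)\triangleq[y_0^K]R .$$
The polynomial $R$ is a product of $D$ affine forms, so $\deg F\le D$. At a point $\mathbf a\in[m]^k$, each of the $K$ copies of $P_w$ is divisible by $y_0$. Lemma 3.3 therefore gives
$$F(\mathbf a)=\prod_{i<j}w(ma_i+a_j).$$
Consequently, $\kappa\triangleq\sum_{\mathbf a\in[m]^k}F(\mathbf a)$ is $k!$ times the number of $k$-cliques.

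*Summing over vertices.* Define
$$g(x)\triangleq\sum_{l=0}^D\Bigl(\sum_{a\in[m]}a^l\Bigr)x^{D-l}.$$
For $0\le l\le D$ we have $[x^D]\bigl(g(x)x^l\bigr)=\sum_{a\in[m]}a^l$. Applying this to every variable of every monomial of $F$ yields
$$[x_1^D\cdots x_k^D]\Bigl(F(\mathbf x)\prod_{i\in[k]}g(x_i)\Bigr)=\kappa .$$
Apply Lemma 3.3 to the restriction of $g$ to $\{0,\dots,D\}$. We obtain a product $Q(x,y)$ of $D+1$ affine forms with $[y]Q=g$. Hence
$$\Bigl[y_0^K\prod_{i\in[k]}x_i^Dy_i\Bigr]\Bigl(R(\mathbf x,y_0)\prod_{i\in[k]}Q(x_i,y_i)\Bigr)=\kappa. \tag{3.1}$$

*The matrix.* The product in (3.1) consists of $n\triangleq D+k(D+1)$ affine forms. Their coefficients are rational and computable in polynomial time. Homogenize each form with a new variable $x_0$, and multiply it by a common denominator $M>0$. Let $\mathbf U\in\mathbb Z^{n\times(2k+2)}$ have the resulting forms as its rows.

Let $\mathbf z^\alpha$ be the monomial in (3.1) multiplied by $x_0^{D-K}$. Then $|\alpha|=n$ and $[\mathbf z^\alpha]f_{\mathbf U}=M^n\kappa$. Let $\mathbf V$ have $\alpha_l$ rows equal to the $l$-th unit vector for each $l$, so that $f_{\mathbf V}=\mathbf z^\alpha$.

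Every column of $\mathbf A\triangleq\mathbf U\mathbf V^\top$ is a column of $\mathbf U$. By Lemma 2.1, $\operatorname{per}(\mathbf A)=\alpha!\,M^n\kappa$, so we can take $C\triangleq\alpha!\,M^nk!$. The hardness claims follow because $|\mathbf A|=m^{O(1)}$ and $\operatorname{rank}(\mathbf A)\le2k+2$. ∎

The corollary follows from rank-preserving versions of modular reduction [Val79] and interpolation [GS18].

*Proof of Corollary 3.2.* For a prime $p$, reduce the entries of $\mathbf U$ into $\{0,\dots,p-1\}$ to obtain $\mathbf U_p$. Let $\mathbf A_p\triangleq\mathbf U_p\mathbf V^\top$. Then $\operatorname{per}(\mathbf A_p)\equiv\operatorname{per}(\mathbf A)\pmod p$. Since $0\le\operatorname{per}(\mathbf A)\le2^{m^{O(1)}}$, it suffices to compute $\operatorname{per}(\mathbf A_p)$ for the first $m^{O(1)}$ primes. Consider
$$\mathbf B(t)\triangleq\begin{bmatrix}\mathbf U_p&\mathbf 0\\ \mathbf 0&\mathbf V\end{bmatrix}\begin{bmatrix}t\mathbf I&\mathbf I\\ \mathbf I&t\mathbf I\end{bmatrix}\begin{bmatrix}\mathbf U_p&\mathbf 0\\ \mathbf 0&\mathbf V\end{bmatrix}^{\top}.$$
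For $t\in[2n+1]$, this matrix is positive semi-definite, has rank at most $4k+4$, and has nonnegative integer entries bounded by $n^{O(1)}$. Its permanent is a polynomial in $t$ of degree at most $2n$. Interpolation gives $\operatorname{per}(\mathbf B(0))=\operatorname{per}(\mathbf A_p)^2$, which determines the nonnegative number $\operatorname{per}(\mathbf A_p)$. ∎

### 3.2 Permanent on 0/1 Matrices is FPT

The matrices of Theorem 3.1 have few distinct columns but many distinct rows. We show that this is unavoidable.

The idea is to move a bounded set of values through a recurrence in the multiplicities. It comes from the holonomic gradient method for contingency tables [GM18, TGKT20]. We give an elementary version that needs no genericity assumption.

**Observation 3.4.** *If $\mathbf A\in\mathbb Q^{n\times n}$ has $p$ distinct rows and $q$ distinct columns, then $\operatorname{per}(\mathbf A)$ can be computed in $2^{p+q}|\mathbf A|^{O(1)}$ time. In particular, Permanent is FPT with respect to the rank plus the number of distinct entries.*

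*Proof.* Let $\mathbf B\in\mathbb Q^{p\times q}$ be $\mathbf A$ with repetitions removed. Let $\alpha$ and $\beta$ list the multiplicities of its rows and columns. By Lemma 2.1,
$$\operatorname{per}(\mathbf A)=\beta!\,[\mathbf y^\beta]\prod_{i\in[p]}(\mathbf B\mathbf y)_i^{\alpha_i}=\alpha!\,\beta!\,[\mathbf x^\alpha\mathbf y^\beta]\exp(\mathbf x^\top\mathbf B\mathbf y).$$
Put $d\triangleq p+q$, and define
$$\mathbf S\triangleq\begin{bmatrix}t\mathbf I&\mathbf B\\ \mathbf B^\top&t\mathbf I\end{bmatrix},\qquad Z(\gamma)\triangleq[\mathbf z^\gamma]\exp\bigl(\tfrac12\mathbf z^\top\mathbf S\mathbf z\bigr),$$
with $Z(\gamma)\triangleq0$ for $\gamma\notin\mathbb N^d$. We need $Z(\alpha,\beta)$ at $t=0$. This quantity is a polynomial in $t$ of degree at most $n$, so it suffices to evaluate it at the first $n+1$ integers $t>\sum_{i,j}|B_{i,j}|$. For such $t$, the matrix $\mathbf S$ is positive definite, and all of its principal submatrices are invertible.

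Differentiating with respect to $z_i$ gives
$$(\gamma_i+1)\,Z(\gamma+\mathbf e_i)=\sum_{j\in[d]}S_{i,j}\,Z(\gamma-\mathbf e_j)\qquad(\gamma\in\mathbb N^d,\ i\in[d]). \tag{3.2}$$
Starting from $Z(\mathbf 0)=1$, this determines $Z$ on $\{0,1\}^d$.

Suppose that $Z$ is known on a cube $\mathbf c+\{0,1\}^d$ with $\mathbf c\in\mathbb N^d$. For a point $\gamma$ of the cube, let $J\triangleq\{j:\gamma_j=c_j\}$. We know $Z(\gamma+\mathbf e_j)$ for $j\in J$ and $Z(\gamma-\mathbf e_j)$ for $j\notin J$. The equations (3.2) with $i\in J$ form an invertible system for the values $Z(\gamma-\mathbf e_j)$ with $j\in J$. The remaining equations then give $Z(\gamma+\mathbf e_i)$ for $i\notin J$.

We can therefore shift the cube by any $\mathbf e_i$ by solving $2^d$ linear systems, and $2n$ shifts reach $(\alpha,\beta)$. Each value of $Z$ that occurs is zero or a coefficient of $(\frac12\mathbf z^\top\mathbf S\mathbf z)^l/l!$ with $2l\le2n+d$. It thus has polynomial encoding length, which proves the time bound.

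Finally, a row of a rank-$r$ matrix is determined by its entries in $r$ basis columns. If only $s$ values occur as entries, then $p\le s^r$, and likewise $q\le s^r$. ∎

## 4 W[1]-hardness of Approximation

We now turn to positive semi-definite matrices. Their permanents are sums of squares by Lemma 2.1, so the reduction of Theorem 3.1 does not give a gap.

**Theorem 4.1.** *Consider $n\times n$ positive semi-definite integer matrices of rank $r$ whose entries are bounded in absolute value by $n^{O(1)}$.*

1. *For every fixed $\varepsilon\in(0,1)$, approximating the permanent within a factor of $2^{n^{1-\varepsilon}}$ is W[1]-hard with respect to $r$. Under Hypothesis 2.3, it cannot be done in $f(r)n^{o(r)}$ time.*
2. *Under Hypothesis 2.3, no FPT algorithm achieves a factor of $2^{n^{1-c(r)/r}}$ for a computable, nondecreasing, unbounded function $c$ with positive integer values.*

The technical core is a gap for the maximum of a product of real linear forms.

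**Lemma 4.2.** *Given $(G,k)$, one can compute in polynomial time a rational $\tau>0$ and a matrix $\mathbf V\in\mathbb Z^{n_0\times(2k+2)}$, of rank $2k+2$ and with $n_0\ge m$, whose entries are bounded in absolute value by $m^{O(1)}$, such that:*

- *Completeness: if $G$ has a $k$-clique, then $\mu(f_{\mathbf V})\ge2\tau$.*
- *Soundness: otherwise, $\mu(f_{\mathbf V})\le\tau$.*

Up to normalization, $|f_{\mathbf V}(\mathbf z)|^2$ is the likelihood of the pure state $\mathbf z$ when the rows of $\mathbf V$ are the measurement outcomes. The lemma therefore also shows that computing the maximum likelihood over pure states is W[1]-hard with respect to the dimension.

*Proof of Theorem 4.1.* Let $r\triangleq2k+2$, $q\triangleq\lceil1/\varepsilon\rceil+3$, and $t\triangleq n_0^q$. Stack $t$ copies of $\mathbf V$, and let $\mathbf A$ be the Gram matrix of the resulting $n=tn_0$ rows. It has rank $r$, and the associated product of linear forms is $f_{\mathbf V}^t$.

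We have $r\le n_0\le t^{1/4}$, $n+1\le t^2$, and $t\ge256$. Hence $r\log_2(n+1)\le2t^{1/4}\log_2t<t$. Lemmas 2.2 and 4.2 now give
$$\operatorname{per}(\mathbf A)\ \begin{cases}\ \ge4^t\,n!\,\tau^{2t}&\text{if $G$ has a $k$-clique},\\[2pt] \ <2^t\,n!\,\tau^{2t}&\text{otherwise}.\end{cases}$$
Since $n^\varepsilon\ge n_0$, we have $2^{n^{1-\varepsilon}}\le2^t$. An approximation within this factor therefore decides $k$-Clique.

The reduction takes $m^{O(q)}$ time. For fixed $\varepsilon$ this is polynomial, which proves the first claim. For the second, take $\varepsilon\triangleq c(r)/r$. Then $q=o(k)$, so an FPT approximation algorithm would decide $k$-Clique in $f(k)m^{o(k)}$ time. ∎

### 4.1 $k$-Clique and Points on the Unit Circle

We first assign vertices to points on a circle so that adjacency depends only on the angle between two points. Sets with distinct sums were used in a similar way by Codenotti, Gerace, and Vigna [CGV98].

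Let $T\triangleq3m^3$ and $N\triangleq12T$. For $v\in[m]$, define the even integer
$$s_v\triangleq2(T+2mv^2+v)\in(2T,4T).$$
Define two subsets of $\mathbb Z_N$, both closed under negation:
$$L_0\triangleq\{\pm s_v:v\in[m]\},\qquad L_1\triangleq\{\pm(s_u-s_v):\{u,v\}\in E\}.$$

**Lemma 4.3.** *$G$ has a $k$-clique if and only if there are $a_1,\dots,a_k\in L_0$ with $a_j-a_i\in L_1$ for all $i<j$.*

*Proof.* A clique $v_1,\dots,v_k$ gives the solution $a_j=s_{v_j}$.

Conversely, write $a_j=\pm s_{v_j}$. If $a_i$ and $a_j$ had opposite signs, then $a_j-a_i$ would be congruent to a number in $(4T,8T)$. This is impossible, since $L_1$ is represented in $(-2T,2T)$.

All signs therefore agree. For each $i<j$ we get $s_{v_j}-s_{v_i}=s_u-s_v$ over $\mathbb Z$ for some edge $\{u,v\}$. Dividing by $2$ and reducing modulo $2m$ gives $v_j-v_i=u-v\ne0$. It follows that $v_j^2-v_i^2=u^2-v^2$, and hence $(v_j,v_i)=(u,v)$. ∎

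We test these constraints with Fejér kernels. For $L\subseteq\mathbb Z_N$ with $L=-L$ and for $\theta\in\mathbb R$, let
$$\phi_L(\theta)\triangleq\sum_{a\in L}\Bigl|\frac1N\sum_{l=0}^{N-1}\mathrm e^{2\pi\mathrm il(\theta-a)/N}\Bigr|^2=\sum_{|l|<N}\gamma_l\,\mathrm e^{2\pi\mathrm il\theta/N}, \tag{4.1}$$
where
$$\gamma_l\triangleq\frac{N-|l|}{N^2}\sum_{a\in L}\cos\frac{2\pi la}N\in[-1,1].$$
The real binary form
$$h_L(x,x')\triangleq\sum_{|l|<N}\gamma_l\,x^{N-1-l}(x')^{N-1+l}$$
then satisfies $|h_L(\mathrm e^{2\pi\mathrm i\theta/N},\mathrm e^{2\pi\mathrm i\theta'/N})|=\phi_L(\theta'-\theta)$.

Put $h_{0,j}\triangleq h_{L_0}$ for $j\in[k]$, and $h_{i,j}\triangleq h_{L_1}$ for $1\le i<j\le k$. Define
$$H(x_0,\dots,x_k)\triangleq\prod_{0\le i<j\le k}h_{i,j}(x_i,x_j).$$

**Lemma 4.4.** *Each $h_{i,j}$ has modulus at most $1$ on $\mathbb T^2$. If $G$ has a $k$-clique, then $\nu(H)=1$. Otherwise, $\nu(H)\le0.6$.*

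*Proof.* Parseval's identity gives $\phi_{\mathbb Z_N}\equiv1$. Thus $0\le\phi_L\le1$, and $\phi_L(a)=1$ for $a\in L$. If $G$ has a $k$-clique, take $a_1,\dots,a_k$ from Lemma 4.3 and $a_0\triangleq0$. The point $x_j=\mathrm e^{2\pi\mathrm ia_j/N}$ satisfies $|H(\mathbf x)|=1$.

Next, let $a$ be an integer nearest to $\theta$, and put $u\triangleq\theta-a$. The term of $a$ in $\phi_{\mathbb Z_N}(\theta)$ is $1$ if $u=0$. Otherwise it is
$$\Bigl(\frac{\sin\pi u}{N\sin(\pi u/N)}\Bigr)^2\ge\Bigl(\frac{\sin\pi u}{\pi u}\Bigr)^2\ge\frac4{\pi^2}>0.4 .$$
Hence $\phi_L(\theta)>0.6$ implies $a\bmod N\in L$.

Suppose that $|H(\mathbf x)|>0.6$ at a point $x_j=\mathrm e^{2\pi\mathrm i\theta_j/N}$. Then every factor has modulus greater than $0.6$. Let $a_{i,j}$ be an integer nearest to $\theta_j-\theta_i$. Modulo $N$, we have $a_{0,j}\in L_0$ and $a_{i,j}\in L_1$ for $i\ge1$. In particular, all these integers are even. For $1\le i<j$, the even integer $a_{0,j}-a_{0,i}-a_{i,j}$ has absolute value at most $3/2$, so it is zero. Lemma 4.3, applied to $a_{0,1},\dots,a_{0,k}$, now yields a $k$-clique. ∎

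### 4.2 Gap-preserving Reduction and Proof of Lemma 4.2

The polynomial $H$ splits into linear forms over $\mathbb C$. We must round these forms, make them real, and replace the torus by a sphere. Each step perturbs factors that may nearly vanish, so we cannot compare the factors one at a time. The next lemma compares the whole product instead.

**Lemma 4.5.** *Let $f=\ell_1\cdots\ell_D$ be a product of nonzero linear forms on $\mathbb C^d$. For every $\mathbf x\in\mathbb C^d$ and $\rho>0$, there is $\mathbf w\in\mathbb T^d$ such that*
$$\prod_{p\in[D]}\bigl(|\ell_p(\mathbf x)|+\rho^2\|\ell_p\|_\infty\bigr)\le(1+\rho)^D\,|f(\mathbf x+\rho\mathbf w)|. \tag{4.2}$$
*In particular, if $\rho=\frac1{100D}$ and $\|\mathbf x\|_\infty\le1+\rho$, then*
$$\prod_{p\in[D]}\bigl(|\ell_p(\mathbf x)|+\rho^2\|\ell_p\|_\infty\bigr)\le1.04\,\nu(f). \tag{4.3}$$

*Proof.* Jensen's formula states that $\mathbb E\ln|a+b\omega|=\ln\max\{|a|,|b|\}$ for $\omega$ uniform on $\mathbb T$.

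Let $\mathbf w$ be uniform on $\mathbb T^d$, and consider $\mathbb E\ln|\ell_p(\mathbf x+\rho\mathbf w)|$. The integrand is bounded above, so we may integrate in any order. Integrating out the coordinates one at a time shows that the expectation is at least $\ln|\ell_p(\mathbf x)|$. Integrating first over a coordinate with a largest coefficient shows that it is at least $\ln(\rho\|\ell_p\|_\infty)$.

Summing over $p$, we find $\mathbf w\in\mathbb T^d$ with
$$|f(\mathbf x+\rho\mathbf w)|\ge\prod_{p}\max\{|\ell_p(\mathbf x)|,\ \rho\|\ell_p\|_\infty\}.$$
This implies (4.2), because $a+\rho b\le(1+\rho)\max\{a,b\}$ for $a,b\ge0$.

If $\|\mathbf x\|_\infty\le1+\rho$, then homogeneity and the maximum modulus principle give $|f(\mathbf x+\rho\mathbf w)|\le(1+2\rho)^D\nu(f)$. For $\rho=\frac1{100D}$, we have $(1+\rho)^D(1+2\rho)^D\le\mathrm e^{0.03}<1.04$. ∎

To simulate complex coefficients by real ones, we give each variable $x_j$ a partner $y_j$ and force $y_j\approx\pm\mathrm ix_j$. From now on, $d\triangleq k+1$. Define
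$$\Sigma\triangleq\bigl\{(\mathbf x,\mathbf y)\in\mathbb C^d\times\mathbb C^d:\|\mathbf x\|_2^2+\|\mathbf y\|_2^2=2d\bigr\},$$
$$\Gamma(\mathbf x,\mathbf y)\triangleq\prod_{j=0}^k\frac{x_jy_j(x_j+y_j)(x_j-y_j)}2 .$$

**Lemma 4.6.** *We have $|\Gamma|\le1$ on $\Sigma$, with equality at $(\mathbf x,\mathrm i\mathbf x)$ for every $\mathbf x\in\mathbb T^d$. Moreover, let $0<\xi\le1$, and suppose that $(\mathbf x,\mathbf y)\in\Sigma$ satisfies $|\Gamma(\mathbf x,\mathbf y)|\ge\mathrm e^{-\xi^2}$. Then for every $j$ there is a sign $\sigma_j\in\{\pm1\}$ such that*
$$|x_j|\le1+3\xi\qquad\text{and}\qquad|y_j-\sigma_j\mathrm ix_j|\le4\xi .$$

*Proof.* The equality case is a direct substitution. For the other claims, we may assume $\Gamma(\mathbf x,\mathbf y)\ne0$.

Put $p_j\triangleq(x_j+\mathrm iy_j)/2$ and $q_j\triangleq(x_j-\mathrm iy_j)/2$. Let
$$u_j\triangleq|p_j|^2+|q_j|^2,\qquad\lambda_j\triangleq\min\{|p_j|^2,|q_j|^2\}/u_j .$$
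Then $\sum_ju_j=d$. The $j$-th factor of $\Gamma$ has modulus
$$|p_j^4-q_j^4|\le u_j^2-2|p_j|^2|q_j|^2\le u_j^2(1-\lambda_j).$$
Using $\ln u\le2(\sqrt u-1)=(u-1)-(\sqrt u-1)^2$, we obtain
$$|\Gamma(\mathbf x,\mathbf y)|\le\exp\Bigl(-\sum_j\bigl(2(\sqrt{u_j}-1)^2+\lambda_j\bigr)\Bigr)\le1 .$$

If $|\Gamma|\ge\mathrm e^{-\xi^2}$, then $\sqrt{u_j}\le1+\xi$ and $\lambda_j\le\xi^2$. The larger of $|p_j|$ and $|q_j|$ is thus at most $1+\xi$, and the smaller is at most $\xi(1+\xi)\le2\xi$. The claim follows from $x_j=p_j+q_j$, $|y_j-\mathrm ix_j|=2|p_j|$, and $|y_j+\mathrm ix_j|=2|q_j|$. ∎

*Proof of Lemma 4.2.* We fix the parameters
$$K\triangleq\binom d2,\qquad D\triangleq4K(N-1),\qquad\eta\triangleq\frac1{400KN},$$
$$\rho\triangleq\frac1{100D},\qquad\xi\triangleq\frac{\rho^2}4,\qquad W\triangleq\frac{3dD}{\rho^2\xi^2}.$$
The numbers $K$, $D$, $W$, $1/\eta$, $1/\rho$, and $1/\xi$ are integers bounded by $m^{O(1)}$.

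*Step 1: rational coefficients.* Replace each coefficient of $h_{i,j}$ by an odd multiple of $\eta/2$ at distance at most $\eta$ from it. This requires only polynomial accuracy in the cosines. Denote the new forms by $h'_{i,j}$ and their product by $H'$.

On the torus, each of the $K$ factors changes by at most $2N\eta=\frac1{200K}$. Hence $|H'-H|\le(1+\frac1{200K})^K-1<0.01$ there. By Lemma 4.4, $\nu(H')^2\ge0.98$ if $G$ has a $k$-clique, and $\nu(H')^2\le0.38$ otherwise.

*Step 2: linear factors.* The real polynomial $h'_{i,j}(x,1)$ has degree exactly $2N-2$. Its leading coefficient has modulus at least $\eta/2$, and all its coefficients have modulus at most $2$. By Cauchy's bound, its roots have modulus at most $1+4/\eta$.

Let $\Lambda\in\mathbb Q$ be the product of the $K$ leading coefficients. Since the multiset of roots is closed under conjugation,
$$P\triangleq(H'/\Lambda)^2=\prod_{i<j}\ \prod_{c}\,(x_i-c\,x_j)(x_i-\bar c\,x_j),$$
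where $c$ ranges over the roots of $h'_{i,j}(x,1)$ with multiplicity. This product has $D$ linear factors.

All complex roots of a rational polynomial can be approximated, with multiplicities, in time polynomial in its encoding length and the number of requested bits [Nef94]. For each root $c$, we thus compute integer multiples $a,b$ of $\rho^2/2$ with $|a+\mathrm ib-c|\le\rho^2$. Define
$$\widehat P(\mathbf x)\triangleq\prod_{i<j}\ \prod_c\,\bigl(x_i-(a+\mathrm ib)x_j\bigr)\bigl(x_i-(a-\mathrm ib)x_j\bigr),$$
and call its factors $\ell_1,\dots,\ell_D$.

On the torus, corresponding factors of $P$ and $\widehat P$ differ by at most $\rho^2$. Each of them has a coefficient equal to $1$. Applying (4.3) in both directions shows that $\nu(\widehat P)\le1.04\,\nu(P)$ and $\nu(P)\le1.04\,\nu(\widehat P)$. Therefore
$$\nu(\widehat P)\ \begin{cases}\ \ge0.94\,\Lambda^{-2}&\text{if $G$ has a $k$-clique},\\[2pt] \ \le0.4\,\Lambda^{-2}&\text{otherwise}.\end{cases} \tag{4.4}$$

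*Step 3: real factors on the sphere.* Define
$$\widetilde P(\mathbf x,\mathbf y)\triangleq\prod_{i<j}\ \prod_c\,(x_i-ax_j-by_j)(x_i-ax_j+by_j).$$
For *any* signs $\sigma_j$, the substitution $y_j=\sigma_j\mathrm ix_j$ turns these factors into a permutation of $\ell_1,\dots,\ell_D$. We claim that
$$\nu(\widehat P)\le\max_\Sigma|\Gamma^W\widetilde P|\le1.04\,\nu(\widehat P). \tag{4.5}$$
The lower bound follows by taking $\mathbf x\in\mathbb T^d$ and $\mathbf y=\mathrm i\mathbf x$. For the upper bound, fix $(\mathbf x,\mathbf y)\in\Sigma$.

**Case 1.** $|\Gamma(\mathbf x,\mathbf y)|\ge\mathrm e^{-\xi^2}$. By Lemma 4.6, $\|\mathbf x\|_\infty\le1+\rho$, and $|y_j-\sigma_j\mathrm ix_j|\le\rho^2$ for suitable signs. The factor of $\widetilde P$ that the substitution turns into $\ell_p$ has modulus at most
$$|\ell_p(\mathbf x)|+\rho^2|b|\le|\ell_p(\mathbf x)|+\rho^2\|\ell_p\|_\infty .$$
The bound follows from (4.3) and $|\Gamma|\le1$.

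**Case 2.** $|\Gamma(\mathbf x,\mathbf y)|<\mathrm e^{-\xi^2}$. Every coordinate has modulus at most $\sqrt{2d}\le d$, so $|\widetilde P|\le\prod_p3d\|\ell_p\|_\infty$. By the choice of $W$,
$$|\Gamma|^W\le\bigl(\mathrm e^{-3d/\rho^2}\bigr)^D\le\Bigl(\frac{\rho^2}{3d}\Bigr)^D.$$
Thus $|\Gamma^W\widetilde P|\le\prod_p\rho^2\|\ell_p\|_\infty$. This is at most $1.04\,\nu(\widehat P)$, by (4.3) at the origin.

*Step 4: the matrix.* The rows of $\mathbf V$ are the coefficient vectors of the following forms:

- $W$ copies of each of $x_j$, $y_j$, $x_j+y_j$, and $x_j-y_j$, for every $j$;
- the $D$ factors of $\widetilde P$, each multiplied by $2/\rho^2$.

The entries are integers bounded by $m^{O(1)}$. The rank is $2d=2k+2$, since all unit vectors occur as rows. The number of rows $n_0=4dW+D$ is even and at least $m$. By homogeneity,
$$\mu(f_{\mathbf V})=C\cdot\max_\Sigma|\Gamma^W\widetilde P|,\qquad C\triangleq2^{dW}\,(2/\rho^2)^D\,(2d)^{-n_0/2}\in\mathbb Q .$$
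Set $\tau\triangleq0.42\,C\Lambda^{-2}$. Since $0.94\ge2\cdot0.42$ and $1.04\cdot0.4\le0.42$, completeness and soundness follow from (4.4) and (4.5). ∎

### 4.3 $2^{\varepsilon n}$-Factor FPT-Approximation Parameterized by Rank

Lemma 4.5 also shows that a product of linear forms can be smoothed without greatly changing its maximum. This gives an algorithm that matches Theorem 4.1.

**Theorem 4.7.** *Given a positive semi-definite matrix $\mathbf A\in\mathbb Q^{n\times n}$ of rank $r\ge1$ and $\varepsilon\in(0,1]$, one can approximate $\operatorname{per}(\mathbf A)$ within a factor of $2^{\varepsilon n}$ in deterministic $(2r/\varepsilon)^{O(r)}|\mathbf A|^{O(1)}$ time. In particular, for every constant $c>0$, a factor of $2^{n^{1-c/r}}$ is achievable in FPT time.*

*Proof.* It suffices to achieve a factor of $\mathrm e^{O(\varepsilon n)}$ when $1/\varepsilon$ is an integer. If $\mathbf A$ has a zero row, we output $0$. Otherwise, symmetric Gaussian elimination gives
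$$\mathbf A=\mathbf U\operatorname{diag}(\delta_1,\dots,\delta_r)\,\mathbf U^\top$$
with $\mathbf U$ rational and all $\delta_l$ positive and rational. By Lemma 2.1,
$$\operatorname{per}(\mathbf A)=\sum_{|\alpha|=n}\alpha!\,\boldsymbol\delta^\alpha\bigl([\mathbf z^\alpha]f_{\mathbf U}\bigr)^2. \tag{4.6}$$
If $n\le(r/\varepsilon)^2$, we expand $f_{\mathbf U}$ and evaluate (4.6) exactly within the time bound. We may thus assume $r\le\varepsilon\sqrt n$, so that $(n+1)^r\le\mathrm e^{r\sqrt n}\le\mathrm e^{\varepsilon n}$.

Choose rationals $b_l$ with $b_l^2\le\delta_l\le(1+\varepsilon)b_l^2$. Let $\mathbf V\triangleq\mathbf U\operatorname{diag}(b_1,\dots,b_r)$ and $\mu\triangleq\mu(f_{\mathbf V})$. By (4.6) and Lemma 2.2,
$$n!\,\mu^2\le\operatorname{per}(\mathbf A)\le\mathrm e^{2\varepsilon n}\,n!\,\mu^2 .$$
It remains to approximate $\mu$.

Let $\ell_1,\dots,\ell_n$ be the factors of $f_{\mathbf V}$, and put $\rho\triangleq\varepsilon/r$. Define
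$$\Phi(\mathbf z)\triangleq\prod_{p\in[n]}\bigl(|\ell_p(\mathbf z)|+\rho^2\|\ell_p\|_\infty\bigr).$$
For $\|\mathbf z\|_2\le1$, inequality (4.2) gives
$$\Phi(\mathbf z)\le(1+\rho)^n(1+\rho\sqrt r)^n\mu\le\mathrm e^{2\varepsilon n}\mu .$$

Let $\mathcal N$ be the set of points in the unit ball whose coordinates have real and imaginary parts in $\frac{\rho^2}{2r}\mathbb Z$. Take a maximizer $\mathbf z^*$ of $|f_{\mathbf V}|$ on the unit sphere, and round all its real and imaginary parts toward zero. This gives $\mathbf z\in\mathcal N$ with $\|\mathbf z-\mathbf z^*\|_1\le\rho^2$. Hence $|\ell_p(\mathbf z^*)|\le|\ell_p(\mathbf z)|+\rho^2\|\ell_p\|_\infty$ for every $p$, and so
$$\mu\le\max_{\mathcal N}\Phi\le\mathrm e^{2\varepsilon n}\mu .$$
The algorithm enumerates the $(2r/\varepsilon)^{O(r)}$ points of $\mathcal N$ and evaluates each factor of $\Phi$ within a factor of $1+\varepsilon$. This determines $\mu$, and hence $\operatorname{per}(\mathbf A)$, within a factor of $\mathrm e^{O(\varepsilon n)}$.

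For the last claim, we may assume that $c$ is an integer. Take $\varepsilon\triangleq1/\lceil n^{c/r}\rceil$. The running time becomes $(4r)^{O(r)}n^{O(c)}|\mathbf A|^{O(1)}$. ∎

## 5 Open Problems

We have shown that, unless FPT = W[1], the exponent in Barvinok's algorithm must depend on the rank, even for coarse approximation on positive semi-definite matrices. Three questions remain.

- Our reductions determine the exponent only up to a constant factor, under Hypothesis 2.3. Can a permanent of rank $r$ be computed with $f(r)\,n^{(1-\delta)r+O(1)}$ operations for some $\delta>0$?
- We prove hardness for #W[1] but not membership. Is the problem hard for a higher level of the hierarchy?
- For 0/1 matrices, the bound from Observation 3.4 is doubly exponential in the rank. Is a singly exponential bound possible?
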